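\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp criteria for hypercontractivity]{Sharp criteria for the hypercontractivity of perturbed diffusion semigroups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ satisfy a Log-Sobolev inequality and let $\nu=e^{-2F}\mu$. Cattiaux proved that, when $\frac12\Gamma(F,F)-AF$ is bounded below, the Log-Sobolev inequality for $\nu$ can be tested on the single function $e^F$. We determine how far this lower bound can be relaxed. In $\R^N$ it can be replaced by $-e^{\kappa F}$, and the critical integrability exponent is then $2+N\kappa/2$. We also give two other necessary and sufficient conditions: linear growth in $k$ of the perturbed Dirichlet eigenvalue of $\{F>k\}$, and linear growth of the unperturbed eigenvalue of $\{k<F<k+1\}$. Exact formulas for the best defective constant follow. Counterexamples show that none of the three criteria holds without a growth restriction, and locate the thresholds.
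\end{abstract}

\maketitle

\section{\bf Introduction and Framework.}\label{intro}

Let $\mu$ be a measure satisfying a logarithmic Sobolev inequality. Extending an idea of Kavian, Kerkyacharian and Roynette \cite{KKR}, Cattiaux \cite{C} showed that the same inequality for $e^{-2F}\mu$ can be decided by applying the perturbed semigroup to one function, provided a potential attached to $F$ is bounded below. From this he derived a sufficient condition and a different necessary one. We find here the range of validity of his test, and we replace the two conditions by a single one. We begin with the setting.
\medskip

{\bf Framework.} Let $(E,\mu)$ be a $\sigma$-finite measure space and $(\EE,D(\EE))$ a symmetric Dirichlet form on $\LL^2(\mu)$ of diffusion type. This means that $\EE(f,g)=\int\Gamma(f,g)\,d\mu$, where $\Gamma$ satisfies the Leibniz rule and the chain rule for Lipschitz functions of one variable \cite[Chapter I]{BH}. We write $\Gamma(f)=\Gamma(f,f)$ and $\EE(f)=\EE(f,f)$, and recall that $\Gamma(f)=0$ a.e.\ on each level set of $f$. As in \cite{C}, the generator $A$ is normalized by $\EE(f)=-2\int fAf\,d\mu$. Thus $\Gamma(f)=|\nabla f|^2$ when $A=\frac12\Delta$.

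The perturbation $F:E\to\R$ always satisfies the following.
\smallskip

\noindent{\bf Assumptions H(F)}
\begin{enumerate}
\item The Boltzmann measure $\nu=e^{-2F}\mu$ is a probability measure.
\item $E$ is the increasing union of sets $E_n$ of finite measure, on each of which $F$ coincides with a bounded element of $D(\EE)$.
\item Let $\CC$ be the algebra of bounded elements of $D(\EE)$ vanishing outside some $E_n$. The form $\EE_F(g)=\int\Gamma(g)\,d\nu$, $g\in\CC$, is densely defined and closable in $\LL^2(\nu)$.
\end{enumerate}
The closure defines a symmetric sub-Markov semigroup $P^F_t$, whose generator $A_F$ is normalized like $A$. This covers locally Lipschitz potentials on weighted manifolds. It also covers the possibly infinite dimensional setting of \cite{C}, where $P_t^F$ is obtained by a Girsanov transform (see \cite{Fi}). We do not assume $F\in D(A)$. An inequality $AF\le W$ means that $-\frac12\int\Gamma(F,\zeta)\,d\mu\le\int W\zeta\,d\mu$ for all nonnegative $\zeta\in\CC$.

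For $U\subset E$, let $\lambda(U)$ be the infimum of $\EE(f)/\int f^2d\mu$ over nonzero $f\in\CC$ vanishing a.e.\ outside $U$, with $\inf\emptyset=+\infty$. Define $\lambda_F(U)$ in the same way from $\EE_F$ and $\nu$.
\medskip

{\bf Content.} We compare the Log-Sobolev inequality for $\nu$ with three conditions:
\begin{itemize}
\item[(T)] $P_t^F(e^F)\in\LL^p(\nu)$ for some $t>0$;
\item[(L)] $\ell:=\liminf_{k\to\infty}\lambda_F(\{F>k\})/k>0$;
\item[(B)] $\liminf_{k\to\infty}\lambda(\{k<F<k+1\})/k>0$.
\end{itemize}
All three are necessary when $e^F\in\LL^r(\nu)$ for some $r>1$. Suppose for instance that
\begin{equation}\label{drift}
AF\le\theta\,\Gamma(F)+w(F)\qquad\text{for some }\theta<1 ,
\end{equation}
where $w\ge0$ is continuous and nondecreasing. We prove that the conditions are sufficient in the following ranges.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c}
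 & any $\mu$, Log-Sobolev constant $a$ & Lebesgue measure on $\R^N$\\ \hline
(T) & $w(s)\le(\kappa+o(1))s$, \ $p>2+\frac{a\kappa}{1-\theta}$ & $w(s)\le e^{(\kappa+o(1))s}$, \ $p>2+\frac{N\kappa}2$\\
(L) & $w(s)=O(s)$ & $w(s)\le e^{O(s)}$\\
(B) & $w(s)=o(s)$ & $w(s)=o(s)$
\end{tabular}
\end{center}
The main theorem of \cite{C} (Theorem 2.10 there) is the first line with $\theta=\frac12$ and $w$ constant. We treat (T) in section \ref{test}, and (L) and (B) in section \ref{level}. Condition (B) involves only the unperturbed process. It closes the gap between Theorems 3.7 and 3.9 of \cite{C}.

In section \ref{const} we compute the best defective constant when $\mu$ is supercontractive, a point left aside in \cite[Remark 2.17]{C}. In section \ref{ex} we turn (B) into a geometric condition in $\R^N$. We also show there that neither exponent in the first line can be lowered, that the two other ranges for Lebesgue measure cannot be enlarged, and that (B) is not sufficient when $\theta=1$.

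The closest later results are the following. In $\R^N$, Cattiaux, Guillin, Wang and Wu \cite{CGWW} deduce the inequality from a Lyapunov condition together with a growth bound on $\nabla F$ or on its derivatives. Equivalences with Lyapunov conditions appear in \cite{Liu,CG}, assuming either a Hessian bounded below or a gradient bounded away from $0$ at infinity. In arbitrary dimension, \cite{AS,Ai,CG2,Gr} give sufficient conditions of exponential integrability type; we return to the recent theorem of Gross \cite{Gr} in section \ref{const}. For non-local operators, (T) is studied in \cite{KKL} under the name of ground state domination. Eigenvalues of exterior sets go back to Persson \cite{Pe}, and were linked to functional inequalities by Wang \cite{Wa}. Aikawa \cite{Aik} used capacitary widths of sublevel sets of the Green function to obtain intrinsic ultracontractivity of domains.
\bigskip

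\begin{center}
{\bf Some notation and general results}
\end{center}

We refer to \cite{BGL} for the facts below. Call $g\in\CC$ \emph{normalized} if $\int g^2d\nu=1$. In that case we write $\av{W}=\int Wg^2d\nu$ and $\Ent(g^2)=\av{\log g^2}$. Constants $C,c>0$ never depend on $g$. The measure $\nu$ satisfies (DLSI) with constants $(a,b)$ if
$$\Ent(g^2)\le a\,\EE_F(g)+b\qquad\text{for all normalized }g,$$
and (TLSI) if $b=0$. Let $a^*\in[0,\infty]$ be the infimum of the $a$ for which (DLSI) holds with some $b$. By the theorem of Gross, (DLSI) implies that $P_t^F$ maps $\LL^r(\nu)$ into $\LL^p(\nu)$ whenever $1<r<p$ and $p-1\le(r-1)e^{2t/a}$. By Jensen's inequality, it also implies
\begin{equation}\label{FK}
a\,\lambda_F(U)+b\ \ge\ \log\frac1{\nu(U)} .
\end{equation}

Throughout, $\mu$ satisfies (DLSI), which we write in the form
\begin{equation}\label{EE}
\int f^2\log f^2\,d\mu\le\Psi(\EE(f))\qquad\text{for } f\in\CC,\ \int f^2d\mu=1 .
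\end{equation}
Here $\Psi:\R^+\to\R^+$ is $C^1$, concave and nondecreasing. One can always take $\Psi(s)=as+b$. For Lebesgue measure, the Euclidean Log-Sobolev inequality allows $\Psi(s)=\frac N2\log(1+s)$. Note that $\Psi$ is subadditive, that $s\Psi'(s)\le\Psi(s)$, and that $\Psi(Ms)\le M\Psi(s)$ for $M\ge1$. For any measure $m$ with $\int f^2dm=1$ we have the entropy inequality
\begin{equation}\label{young}
\int Wf^2dm\le\int f^2\log f^2\,dm+\log\int e^W dm .
\end{equation}

Finally we recall the IMS localization formula. For $D>0$ and $j\in\mathbb Z$, let $\chi_j(s)=\cos(\pi s/D-j\pi/2)$ on $J_j=\,](j-1)D/2,(j+1)D/2[$, and $\chi_j=0$ elsewhere. Then $\sum\chi_j^2=1$ and $\sum(\chi_j')^2=\pi^2/D^2$ a.e. If $G=F$ or $G\in\CC$, the functions $g_j=\chi_j(G)g$ belong to $\CC$, only finitely many of them are nonzero, and
\begin{equation}\label{IMS}
\sum_j\Gamma(g_j)=\Gamma(g)+\frac{\pi^2}{D^2}\,g^2\,\Gamma(G).
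\end{equation}

\section{\bf Hypercontractivity for general Boltzmann measures.}\label{test}

We shall use \eqref{drift} only through a Hardy inequality on the sublevel sets of $F$.

\begin{definition}
A continuous nondecreasing function $u:\R\to\R^+$ is a \emph{Hardy profile} for $F$ if there is $h\ge0$ such that, for all $k\in\R$ and all normalized $g$,
\begin{equation}\label{hardy}
\av{\Gamma(F)\one_{F<k}}\le h\,(\EE_F(g)+1)+\av{u(F)\one_{F<k}} .
\end{equation}
\end{definition}

Since $F$ is bounded on $\{g\ne0\}$, we may take $k=+\infty$. If $\phi\ge0$ is bounded, continuous and nonincreasing, integrating \eqref{hardy} over the sets $\{\phi>t\}$ gives
\begin{equation}\label{hardyphi}
\av{\phi(F)\Gamma(F)}\le h\,\|\phi\|_\infty(\EE_F(g)+1)+\av{\phi(F)u(F)} .
\end{equation}

\begin{lemma}\label{profiles}
\begin{enumerate}
\item If $\Gamma(F)\le w(F)$, then $w$ is a Hardy profile.
\item If \eqref{drift} holds, then $w/(1-\theta')$ is a Hardy profile for every $\theta'\in\,]\theta,1[$.
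\item Let $\Psi(s)=as+b$. If $AF\le\frac12\Gamma(F)+W$, where $W\ge0$ and $\int e^{\xi W}d\mu<\infty$ for some $\xi>2a$, then $0$ is a Hardy profile.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. Suppose that $AF\le\theta\Gamma(F)+W$. Test this against $\zeta=\phi(F)e^{-2F}g^2$, where $0\le\phi\le1$ is Lipschitz and nonincreasing. Dropping the nonnegative term $-\frac12\av{\phi'(F)\Gamma(F)}$ from the left hand side, we get
\begin{equation}\label{ipp}
(1-\theta)\av{\phi(F)\Gamma(F)}\le\int\phi(F)\,g\,\Gamma(g,F)\,d\nu+\av{\phi(F)W}.
\end{equation}
The integral is at most $(\theta'-\theta)\av{\phi(F)\Gamma(F)}+\EE_F(g)/(4(\theta'-\theta))$. Letting $\phi$ increase to $\one_{]-\infty,k[}$ proves (2).

For (3), put $f=ge^{-F}$. By \eqref{ipp} with $\phi=1$ and $\theta=\frac12$,
$$\EE(f)=\EE_F(g)-2\int g\,\Gamma(g,F)\,d\nu+\av{\Gamma(F)}\le\EE_F(g)+2\av W .$$
By \eqref{young} and \eqref{EE}, $\xi\av W\le a\EE(f)+C$. Hence $\EE(f)\le C(\EE_F(g)+1)$. It remains to note that $\av{\Gamma(F)}\le2\EE(f)+2\EE_F(g)$.
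\end{proof}

The next estimate follows Rosen's splitting of the entropy \cite{Ro}. We apply \eqref{EE} separately on each band of $F$, so that the tangent line of $\Psi$ can depend on the level.

\begin{proposition}\label{rosen}
Let $u$ be a Hardy profile with $\gamma:=\limsup_{s\to\infty}\Psi(u(s))/s<\infty$. For each $q>2+\gamma$ there are constants $\alpha$ and $C$ such that, for all normalized $g$,
$$\Ent(g^2)\le\alpha\,\EE_F(g)+q\av{F^+}+C .$$
If $\Psi(s)=o(s)$, then $\alpha$ can be taken arbitrarily small.
\end{proposition}

\begin{proof}
Fix $\delta,D,L>0$. Put $v=u+h+L$ and $\phi=\Psi'\circ v$. Then $\phi$ is nonincreasing, $\phi\le\Psi'(L)$, and for all real $s$
\begin{equation}\label{growth}
\phi(s)u(s)\le\Psi(v(s))\le\Psi(v(s+D))\le(\gamma+\delta)s^++C .
\end{equation}
Let $f=ge^{-F}$, $g_j=\chi_j(F)g$, $f_j=g_je^{-F}$, $m_j=\int f_j^2d\mu$ and $s_j=\sup J_j$. Set $K=1+\delta^{-1}+(1+\delta)h$. Applying \eqref{hardy} to $g_j$,
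$$\EE(f_j)\le(1+\delta^{-1})\EE_F(g_j)+(1+\delta)\int\Gamma(F)g_j^2\,d\nu\le K\EE_F(g_j)+(1+\delta)v(s_j)m_j .$$
By concavity, $\Psi((1+\delta)x+y)\le(1+\delta)\Psi(x)+\Psi'(x)y$ for $x,y\ge0$. Since $m_j\log m_j\le0$, inequality \eqref{EE} gives, for $m_j>0$,
\begin{equation}\label{piece}
\int f_j^2\log f_j^2\,d\mu\le m_j\Psi\big(\EE(f_j)/m_j\big)\le(1+\delta)\,m_j\Psi(v(s_j))+K\phi(s_j)\EE_F(g_j).
\end{equation}

We now sum over $j$. At most two of the $\chi_j$ are nonzero at any point, so the left hand sides add up to at least $\int f^2\log f^2d\mu-\log2$. On $\{F\in J_j\}$ we have $F<s_j<F+D$. Hence $\sum m_j\Psi(v(s_j))\le\av{\Psi(v(F+D))}$. Moreover, by \eqref{IMS} and \eqref{hardyphi},
\begin{align*}
\sum_j\phi(s_j)\EE_F(g_j)&\le\Psi'(L)\EE_F(g)+\frac{\pi^2}{D^2}\av{\phi(F)\Gamma(F)}\\
&\le\Big(1+\frac{\pi^2h}{D^2}\Big)\Psi'(L)(\EE_F(g)+1)+\frac{\pi^2}{D^2}\av{\phi(F)u(F)} .
\end{align*}
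Together with \eqref{growth} and \eqref{piece}, this yields
$$\int f^2\log f^2d\mu\le K\Big(1+\frac{\pi^2h}{D^2}\Big)\Psi'(L)\,\EE_F(g)+\Big(1+\delta+\frac{K\pi^2}{D^2}\Big)(\gamma+\delta)\av{F^+}+C .$$
Now $\Ent(g^2)=\int f^2\log f^2d\mu+2\av F$. Choose $\delta$ small and then $D$ large. If $\Psi(s)=o(s)$, then $\Psi'(L)\to0$ as $L\to\infty$, and we choose $L$ last.
\end{proof}

The term $\av{F^+}$ is controlled by an inequality of Donsker and Varadhan \cite{DV}, which needs no Hardy profile.

\begin{lemma}\label{DVlem}
For all normalized $g$, all $t>0$ and all $p\ge1$,
$$\av{F^+}\le\frac t2\,\EE_F(g)+\frac1p\,\Ent(g^2)+\log\|1+P_t^F(e^F)\|_{\LL^p(\nu)} .$$
\end{lemma}

\begin{proof}
Let $v_s=1+P_s^F(e^F\wedge n)$. For $s>0$,
$$\frac d{ds}\av{\log v_s}=-\frac12\int\Big(\frac{2g}{v_s}\Gamma(g,v_s)-\frac{g^2}{v_s^2}\Gamma(v_s)\Big)d\nu\ge-\frac12\EE_F(g).$$
Integrate over $[0,t]$ and let $n\to\infty$. Since $F^+\le\log(1+e^F)$, we obtain $\av{F^+}\le\frac t2\EE_F(g)+\av{\log(1+P_t^F(e^F))}$. Conclude with \eqref{young}.
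\end{proof}

\begin{theorem}\label{thmT}
Let $u$ be a Hardy profile with $\gamma=\limsup_{s\to\infty}\Psi(u(s))/s<\infty$. If $P_t^F(e^F)\in\LL^p(\nu)$ for some $t>0$ and some $p>2+\gamma$, then $\nu$ satisfies (DLSI).

Conversely, if $\nu$ satisfies (DLSI) and $e^F\in\LL^r(\nu)$ for some $r>1$, then (T) holds for every $p<\infty$.
\end{theorem}

\begin{proof}
Take $q\in\,]2+\gamma,p[$. The entropy is finite because $g$ is bounded, so Proposition \ref{rosen} and Lemma \ref{DVlem} give
\begin{equation}\label{quant}
\Big(1-\frac qp\Big)\Ent(g^2)\le\Big(\alpha+\frac{qt}2\Big)\EE_F(g)+C .
\end{equation}
The converse is the theorem of Gross.
\end{proof}

Lemma \ref{profiles}(2), with $\theta'$ close to $\theta$, now gives the first line of the table.

\begin{remark}
Put $V=\frac12\Gamma(F)-AF$. Theorem 2.10 of \cite{C} assumes that $F\in D(A)$ and that $\exp(-\int_0^tV(X_s)ds)\le C(t)$ along the unperturbed process. This amounts to a lower bound on $V$. Indeed, the Feynman--Kac semigroup with potential $nV$ then has norm at most $C(t)^n$ at time $t$, and one lets $n\to\infty$ in the corresponding form inequality. That theorem is therefore the case of a constant profile.
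\end{remark}

\section{\bf The ``Level Method''.}\label{level}

We now look for conditions that do not involve the semigroup. Necessity is immediate. On a band $U=\{k<F<k+D\}$ the density $e^{-2F}$ varies by a factor at most $e^{2D}$, so
\begin{equation}\label{compare}
e^{-2D}\lambda(U)\le\lambda_F(U)\le e^{2D}\lambda(U).
\end{equation}

\begin{proposition}\label{nec}
Assume that $\nu$ satisfies (DLSI) and that $\int e^{rF}d\nu<\infty$ for some $r>0$. Then $\ell\ge r/a^*$, and $\liminf_k\lambda(\{k<F<k+D\})/k>0$ for every $D>0$.
\end{proposition}

\begin{proof}
We have $\nu(F>k)\le Ce^{-rk}$. Apply \eqref{FK} and \eqref{compare}.
\end{proof}

Both converse statements rest on the next lemma.

\begin{lemma}\label{slice}
Let $g$ be normalized, and let $G=F$ or $G\in\CC$. Suppose that $\lambda_F(\{k<G<k+D\})\ge\ell_0k$ for all $k\ge k_0$, where $\ell_0,k_0\ge0$. Then
$$\ell_0\av{G^+}\le\EE_F(g)+\frac{\pi^2}{D^2}\av{\Gamma(G)}+\ell_0(k_0+D).$$
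\end{lemma}

\begin{proof}
Let $g_j=\chi_j(G)g$. Then $\EE_F(g_j)\ge\ell_0\int(G^+-k_0-D)g_j^2\,d\nu$. This follows from the hypothesis if $\inf J_j\ge k_0$, and otherwise the right hand side is nonpositive. Sum over $j$ and use \eqref{IMS}.
\end{proof}

\begin{theorem}\label{thmB}
Assume that $F$ has a Hardy profile with $u(s)=o(s)$. If, for some $D>0$,
$$\liminf_{k\to\infty}\frac{\lambda(\{k<F<k+D\})}k>0,$$
then $\nu$ satisfies (DLSI). In particular, if $\int e^{rF}d\nu<\infty$ for some $r>0$, then (DLSI) is equivalent to (B).
\end{theorem}

\begin{proof}
By \eqref{compare}, Lemma \ref{slice} applies to $G=F$ with some $\ell_0>0$. For every $\delta>0$, \eqref{hardy} gives $\av{\Gamma(F)}\le h\EE_F(g)+\delta\av{F^+}+C_\delta$. Taking $\delta<\ell_0D^2/\pi^2$, we get $\av{F^+}\le C(\EE_F(g)+1)$. Proposition \ref{rosen}, in which $\gamma=0$, completes the proof.
\end{proof}

When $u$ is large, cutting along the levels of $F$ is too expensive for this argument. We cut instead along the levels of $g$, as in the truncation method of \cite{BCLS}. The point is that a function with small support and moderate energy has very little mass where $F$ is low.

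\begin{theorem}\label{thmL}
Assume that $F$ has a Hardy profile with $\Psi(u(s)^2/s)=O(s)$ as $s\to\infty$. If $\ell>0$, then $\nu$ satisfies (DLSI). In particular, if $\int e^{rF}d\nu<\infty$ for some $r>0$, then (DLSI) is equivalent to (L).

If moreover $\Psi(s)$ and $\Psi(u(s)^2/s)$ are both $o(s)$, then $a^*\le2/\ell$.
\end{theorem}

\begin{proof}
Let $\gamma'=\limsup_{s\to\infty} s^{-1}\Psi\big((s+u(s))^2/s\big)$. By subadditivity $\gamma'<\infty$, and $\gamma'=0$ under the last hypothesis. Fix $0<\ell_1<\ell$ and put $C_1=2\ell_1+8h(\ell_1+1)+8$. Choose $M>C_1$ and $D>0$ so large that
\begin{equation}\label{choice}
\big(\sqrt{\ell_1}+\sqrt{2C_1}/D\big)^2<(1-C_1/M)\,\ell ,
\end{equation}
and fix $q>2+M\gamma'$.
\smallskip

\emph{Step 1. For $k$ large enough, $\nu(U)\le e^{-qk}$ implies $\lambda_F(U)\ge\ell_1k$.}

Suppose on the contrary that a normalized $g$ vanishes outside $U$ and has $\EE_F(g)\le\ell_1k$. Put $s=k+D+1$ and $v=s+u(s)$. Let $\eta$ equal $1$ on $]-\infty,k+D]$, equal $0$ on $[s,\infty[$, and be affine in between. Set $f_0=\eta(F)ge^{-F}$ and $m=\int f_0^2d\mu$. By \eqref{hardy},
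$$\EE(f_0)\le2\EE_F(g)+8\av{\Gamma(F)\one_{F<s}}\le C_1v .$$
Also $\mu(f_0\neq0)\le e^{2s-qk}$. If $m\ge C_1s/(Mv)$, Jensen's inequality and \eqref{EE} give
$$qk-2s\le\Psi(C_1v/m)\le M\Psi(v^2/s)\le(M\gamma'+o(1))s ,$$
which is false for large $k$. Therefore $m\le C_1s/(Mv)$. In particular $m\le C_1/M$ and $u(s)m\le C_1s$.

Now let $\chi$ equal $0$ on $]-\infty,k]$, equal $1$ on $[k+D,\infty[$, and be affine in between. The function $g_1=\chi(F)g$ vanishes outside $\{F>k\}$, and $\int g_1^2d\nu\ge1-m$. By \eqref{hardy} again,
$$\av{\Gamma(F)\one_{F<k+D}}\le h(\ell_1k+1)+u(s)m\le2C_1s .$$
It follows that
$$(1-C_1/M)\,\lambda_F(\{F>k\})\le\EE_F(g_1)\le\big(\sqrt{\ell_1k}+\sqrt{2C_1s}/D\big)^2 .$$
For large $k$ this contradicts \eqref{choice}. The threshold on $k$ depends neither on $U$ nor on $g$.
\smallskip

\emph{Step 2.} Let $g$ be normalized and $G=\log(1+g^2)$. Then $\nu(G>n)\le2e^{-n}$. Fix $0<\ell_0<\ell_1/q$. By Step 1, $\lambda_F(\{G>n\})\ge\ell_0n$ for $n\ge n_0$, with $n_0$ independent of $g$. Since $g^2\Gamma(G)\le4\Gamma(g)$, Lemma \ref{slice} with an arbitrary width $D'$ gives
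$$\ell_0\Ent(g^2)\le\ell_0\av G\le\big(1+4\pi^2/D'^2\big)\EE_F(g)+\ell_0(n_0+D').$$
Hence $a^*\le q/\ell_1<\infty$. When $\gamma'=0$, let $q\downarrow2$ and then $\ell_1\uparrow\ell$.
\end{proof}

\section{\bf Best constants and other consequences.}\label{const}

Let $t_p=\inf\{t>0:P_t^F(e^F)\in\LL^p(\nu)\}$. When $\Psi(s)=o(s)$, that is, when $\mu$ is supercontractive, both (T) and (L) determine $a^*$ exactly.

\begin{theorem}\label{best}
Assume that $\Psi(s)=o(s)$, that $e^F\in\LL^r(\nu)$ for all $r<2$, and that $u$ is a Hardy profile.
\begin{enumerate}
\item If $\Psi(u(s))=o(s)$, then $\frac{p-2}p\,a^*\le t_p\le\frac12\,a^*\log(p-1)$ for all $p>2$. Consequently
$$a^*=\lim_{p\downarrow2}\frac{2t_p}{p-2}.$$
\item If $\Psi(u(s)^2/s)=o(s)$, then
$$a^*=\limsup_{k\to\infty}\frac{2k}{\lambda_F(\{F>k\})}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For the lower bound on $t_p$, let $\alpha\to0$ and then $q\downarrow2$ in \eqref{quant}. For the upper bound, let $r\uparrow2$ and $a\downarrow a^*$ in the theorem of Gross. (2) Combine Theorem \ref{thmL} with Proposition \ref{nec}, letting $r\uparrow2$.
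\end{proof}

\begin{remark}\label{tight}
Miclo \cite{Mi} proved that an ergodic, self-adjoint, hyperbounded Markov operator has a spectral gap. By the lemma of Rothaus \cite[Section 5.1]{BGL}, (DLSI) can therefore be replaced by (TLSI) in all our criteria when $P_t^F$ is conservative and ergodic. We obtain no estimate of the tight constant.
\end{remark}

The next statement follows from Lemma \ref{profiles}(3) and Theorems \ref{thmT}, \ref{thmB} and \ref{thmL}, since $e^F\in\LL^2(\nu)$ when $\mu$ is finite.

\begin{corollary}\label{gross}
Let $\mu$ be a probability measure satisfying (DLSI) with constants $(a,b)$. Assume that $AF\le\frac12\Gamma(F)+W$, where $W\ge0$ and $\int e^{\xi W}d\mu<\infty$ for some $\xi>2a$. Then (DLSI) for $\nu$, (T) for some $p>2$, (L) and (B) are all equivalent.
\end{corollary}

In the language of \cite{Gr}, $e^{-F}$ is the ground state of $-A+V$, and our hypothesis is the one made there on the negative part of $V$. Gross also assumes that $V^+$ is exponentially integrable. He deduces that $\int e^{sF}d\mu<\infty$ for some $s>0$, and he obtains an explicit tight constant. This integrability of $F$ implies (B), by \eqref{FK} applied to $\mu$. It is not necessary, as one sees from a Gaussian $\mu$ on $\R$ and $F=x^4+\mathrm{const}$. Corollary \ref{gross} identifies what is exactly needed, for the qualitative conclusion, in place of the assumption on $V^+$.

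\section{\bf Examples: $\R^N$ valued Boltzmann measures.}\label{ex}

Unless stated otherwise, $\mu$ is now Lebesgue measure, $A=\frac12\Delta$, $F$ is of class $C^2$ and the $E_n$ are balls. Then (DLSI) and (TLSI) are equivalent \cite[Proposition 5.2]{C}. The integrability hypothesis of the previous sections becomes superfluous. Indeed, (TLSI) gives $\int e^{\delta|x|^2}d\nu<\infty$ for some $\delta>0$ by Herbst's argument. For $0<r<2$, H\"older's inequality then gives
\begin{equation}\label{auto}
\int e^{rF}d\nu\le\Big(\int e^{\delta|x|^2}d\nu\Big)^{1-r/2}\Big(\int e^{-\delta(2-r)|x|^2/r}dx\Big)^{r/2}<\infty .
\end{equation}

Fix $\beta\in\,]0,1[$. For $N\ge2$, the \emph{capacitary inradius} $r_\beta(U)$ of an open set $U$ is the supremum of the radii of the balls $B$ such that
$$\Capa(\bar B\setminus U;2B)\le\beta\,\Capa(\bar B;2B).$$
For $N=1$, let $r_\beta(U)$ be the usual inradius. Let $\lambda_1(U)$ be the bottom of the spectrum of the Dirichlet Laplacian on $U$. A theorem of Maz'ya and Shubin \cite{MS}, in the form given in \cite{BB}, states that
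\begin{equation}\label{MS}
C^{-1}r_\beta(U)^{-2}\le\lambda_1(U)\le C\,r_\beta(U)^{-2},\qquad C=C(N,\beta).
\end{equation}
For $N=1$ this is elementary.

\begin{theorem}\label{RN}
Let $w\ge0$ be continuous and nondecreasing. Assume that $\Delta F\le2\theta|\nabla F|^2+w(F)$ for some $\theta<1$, or that $|\nabla F|^2\le w(F)$.
\begin{enumerate}
\item If $w(s)\le e^{(\kappa+o(1))s}$ with $\kappa\ge0$, then (TLSI) is equivalent to (L), and also to (T) for some $p>2+N\kappa/2$.
\item If $w(s)\le e^{o(s)}$, then $a^*=2/\ell=\lim_{p\downarrow2}2t_p/(p-2)$.
\item If $w(s)=o(s)$, then (TLSI) holds if and only if
\begin{equation}\label{geo}
r_\beta(\{k<F<k+1\})=O(k^{-1/2})\qquad\text{as }k\to\infty .
\end{equation}
\end{enumerate}
Condition \eqref{geo} is necessary for (TLSI) without any assumption on $\Delta F$ or $\nabla F$.
\end{theorem}

\begin{proof}
A multiple of $w$ is a Hardy profile, and $\Psi(s)=\frac N2\log(1+s)$. Hence (1) follows from Theorems \ref{thmT} and \ref{thmL} and from \eqref{auto}. If $a^*<\infty$, (2) follows from Theorem \ref{best}. Otherwise all three quantities are infinite, by (1). For (3) and the last assertion, observe that
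$$\lambda(\{k<F<k+1\})\le\lambda_1(\{k<F<k+1\})\le\lambda(\{k+\tfrac13<F<k+\tfrac23\}),$$
and apply \eqref{MS}, Theorem \ref{thmB} and Proposition \ref{nec}.
\end{proof}

In words, \eqref{geo} says that the graph of $F$ has no plateau much wider than $k^{-1/2}$ at height $k$. For polynomials this becomes a pointwise condition.

\begin{corollary}
Let $N\ge2$, and let $F$ be a polynomial satisfying the hypothesis of Theorem \ref{RN}(3). Put $R(x)=\max_{\alpha\ne0}|\partial^\alpha F(x)|^{1/|\alpha|}$. Then (TLSI) holds if and only if $F\le C(1+R^2)$ for some $C$.
\end{corollary}

\begin{proof}
Let $P(y)=F(x+ry)-F(x)$. If $r=c/R(x)$ with $c$ small, then $|P|<\frac12$ on the unit ball. So \eqref{geo} with $k=F(x)-\frac12$ gives $F\le C(1+R^2)$.

Conversely, assume this bound. Let $B$ be a ball of radius $r\ge Mk^{-1/2}$ meeting $U=\{k<F<k+1\}$ at a point $x$, with $k$ large. Then $rR(x)\ge cM$, so some coefficient of $P$ is large when $M$ is large. A nonzero polynomial vanishes only on a null set. By compactness, the measure of $\{|y|\le2:|P(y)|<1\}$ therefore tends to $0$ as $M\to\infty$, uniformly in $B$ and $k$. For $M$ large we get $|\bar B\setminus U|\ge\frac12|B|$, which also holds if $B$ misses $U$. Since $\Capa(\bar B\setminus U;2B)\ge\lambda_1(2B)\,|\bar B\setminus U|$, condition \eqref{geo} follows for $\beta$ small.
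\end{proof}

\begin{example}
Consider $F=x^2+\alpha x\sin x+\mathrm{const}$, as in \cite[Example 5.7]{C}. If $|\alpha|<2$, then $|F'|\ge c|x|$ at infinity and $F''=O(|x|)$, so Theorem \ref{RN}(3) gives (TLSI). If $|\alpha|\ge2$, look at the large points $x$ where $2+\alpha\cos x=0$. There $F'=O(1)$, so $F$ varies by less than $\frac12$ on an interval of length $cF(x)^{-1/4}$. Thus \eqref{geo} fails, and so does (TLSI).
\end{example}

We turn to optimality. In particular, the test of \cite{C} is false if the lower bound on $V$ is simply removed, even when (T) holds for every $p$.

\begin{theorem}\label{sharp}
In each of the following cases there is a smooth $F$ such that $AF\le\frac12\Gamma(F)+w(F)+C$ and $e^F\in\LL^r(\nu)$ for all $r<2$, for which the stated condition holds and (DLSI) fails.
\begin{enumerate}
\item $\mu=dx$ on $\R^N$ and $w(s)=(1+s^+)^5e^{\kappa s}$ with $\kappa\ge0$; (T) holds for $p=2+N\kappa/2$.
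\item $\mu\propto e^{-2x^2}dx$ on $\R$, so that $a=\frac12$, and $w(s)=\kappa s^++(s^+)^{4/5}$ with $\kappa>0$; (T) holds for $p=2+2a\kappa$.
\item $\mu=dx$ on $\R^N$ and $w$ is any nondecreasing function with $s^{-1}\log w(s)\to\infty$; (T) holds for every $p$.
\item $\mu=dx$ on $\R$ and $w$ is as in (3); (L) holds.
\item $\mu=dx$ on $\R$ and $w(s)=\kappa s^+$ with $\kappa>0$; (B) holds.
\end{enumerate}
\end{theorem}

All five examples are obtained by digging wells in a Gaussian potential. Let $\omega(y)=(1-|y|^2)^{-1}$. Let $\varphi=e^{-\omega}$ on the open unit ball and $\varphi=0$ outside. In the ball,
\begin{equation}\label{bump}
\Delta\varphi=\big(4|y|^2\omega^4-8|y|^2\omega^3-2N\omega^2\big)\varphi\ge(\omega^4-C)\varphi .
\end{equation}
Take numbers $0<L'<L$ with $L\ge1$, and sequences such that $R_1\ge5$, $R_{j+1}\ge R_j+5$, $0<\varepsilon_j\le1$ and $j\le K_j\le L'R_j^2$. We discard finitely many terms whenever necessary. Put $x_j=(R_j,0,\dots,0)$, $B_j=B(x_j,\varepsilon_j)$, and
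$$\psi_0=e^{-L|x|^2},\qquad\psi_j=e^{-K_j}\varphi\Big(\frac{x-x_j}{\varepsilon_j}\Big),\qquad\psi=\sum_{j\ge0}\psi_j,\qquad\nu=Z^{-1}\psi^2dx .$$
Then $\int\psi^sdx<\infty$ for all $s>0$. On $B_j$, by \eqref{bump},
\begin{equation}\label{well}
\psi\le Ce^{-K_j}\qquad\text{and}\qquad-\frac{\Delta\psi}{2\psi}\le NL+C\varepsilon_j^{-2},
\end{equation}
where the last constant depends only on $N$. Outside the wells, $\Delta\psi/(2\psi)=2L^2|x|^2-NL$. Let $Q_j=\{x\in B_j:\Delta\psi_j<4L^2|x|^2\psi_j\}$.

\begin{lemma}\label{wells}
Assume that $\varepsilon_jR_j\ge1$ for all $j$.
\begin{enumerate}
\item $\nu$ does not satisfy (DLSI).
\item On $Q_j$ we have $-\log\psi\le K_j+C\sqrt{\varepsilon_jR_j}$.
\item Let $0\le\tau_0<L$, $p\ge1$ and $U_0=e^{-\tau_0|x|^2}/\psi$. If $\sum_j\|U_0\one_{Q_j}\|_{\LL^p(\nu)}<\infty$, then $P_T^FU_0\in\LL^p(\nu)$ for $T$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
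(1) A cut-off function equal to $1$ on $B(x_j,1)$ gives
$$\lambda_F(B(x_j,2))\le CR_j^Ne^{2K_j-2L(R_j-2)^2}\longrightarrow0 .$$
Since $\nu(B(x_j,2))\to0$, this contradicts \eqref{FK}.

(2) By \eqref{bump}, $\omega((x-x_j)/\varepsilon_j)^4\le C(\varepsilon_jR_j)^2$ on $Q_j$.

(3) Let $q=M\sum_jR_j^2\one_{Q_j}$. For $M$ large, $\Delta\psi/(2\psi)\ge2L^2|x|^2-NL-q$ everywhere. Let $\tau$ solve $\tau'=2(L^2-\tau^2)$ with $\tau(0)=\tau_0$, so that $\tau$ increases to $L$. Put $U_t=e^{NLt-\tau(t)|x|^2}/\psi$. Since $A_F(z/\psi)=\frac1{2\psi}(\Delta z-z\Delta\psi/\psi)$, we find
$$(\partial_t-A_F)U_t=\Big(NL+N\tau-2L^2|x|^2+\frac{\Delta\psi}{2\psi}\Big)U_t\ge-qU_t .$$
Apply It\^o's formula to $U_{T-t}(X_t)$, where $X$ is the perturbed process, stopped on leaving large balls. As $U\ge0$, this gives
$$P_T^FU_0\le U_T+\int_0^TP^F_{T-s}(qU_s)\,ds .$$
Because $\psi_0\le\psi$, we have $U_T\le e^{NLT}\psi^{\tau(T)/L-1}$. This function lies in $\LL^p(\nu)$ once $p(1-\tau(T)/L)<2$. For $s\le T$ we have $\tau(s)-\tau_0\ge cs$, hence $U_s\le Ce^{-csR_j^2}U_0$ on $Q_j$, with constants depending on $T$. Since $P^F_{T-s}$ is a contraction of $\LL^p(\nu)$, the integral has norm at most $C\sum_j\|U_0\one_{Q_j}\|_{\LL^p(\nu)}$.
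\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $\mu=dx$ take $L=1$ and $L'=\frac12$. Then $F=-\log\psi+\mathrm{const}$ and $AF-\frac12\Gamma(F)=-\Delta\psi/(2\psi)$. By \eqref{well}, the bound on $AF$ holds as soon as $C\varepsilon_j^{-2}\le w(K_j-C')+C''$, where $C$ and $C'$ come from \eqref{well} and the normalization. This will be clear in each case.
\smallskip

(1) and (3). Take $\varepsilon_j=1/R_j$ and $\tau_0=0$. By Lemma \ref{wells}(2),
$$\|e^F\one_{Q_j}\|^p_{\LL^p(\nu)}\le CR_j^{-N}e^{(p-2)K_j}\qquad(p\ge2).$$
For (1), choose $K_j=2^j$ and $R_j=K_j^2e^{\kappa K_j/2}$; the bound is then $C4^{-Nj}$. For (3), choose $K_j$ increasing fast and $R_j^3=w(K_j/2)$; for each $p$ the bound is eventually less than $e^{-K_j}$. Lemma \ref{wells} applies in both cases.
\smallskip

(2) Take $L'=1+2/\kappa$, $L=L'+1$, $\varepsilon_j=1$, $R_j=5j$ and $K_j=L'R_j^2-R_j^{3/2}$. Now $F=-\log\psi-x^2+\mathrm{const}$, and
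$$AF-\tfrac12\Gamma(F)=-\psi''/(2\psi)+2x^2-1 .$$
This is at most $L$ outside the wells, and at most $2R_j^2+O(R_j)$ on $B_j$. On $B_j$ we have $\kappa F\ge2R_j^2-\kappa R_j^{3/2}-O(R_j)$, which gives the bound on $AF$. On $Q_j$ we have $\kappa F\le2R_j^2-\kappa R_j^{3/2}+O(R_j)$. For $p=2+\kappa$, therefore,
$$\|e^F\one_{Q_j}\|^p_{\LL^p(\nu)}=\int_{Q_j}e^{\kappa F}d\mu\le e^{-\kappa R_j^{3/2}+O(R_j)} .$$
Apply Lemma \ref{wells} with $\tau_0=1$.
\smallskip

(4) Let $K_j$ increase fast and let $5R_j^2=\log w(K_j/2)$, so that $K_j=o(R_j^2)$. Take $\varepsilon_j=R_jK_j^{-1}e^{2K_j-2R_j^2}$, and note that $\varepsilon_j^{-2}\le e^{4R_j^2}$. On $I_j=[R_j-1/R_j,R_j+1/R_j]$ the function $\psi_0^2$ is comparable to $e^{-2R_j^2}$. Since $F^+\psi_j^2\le CK_je^{-2K_j}$,
$$\int F^+g^2\psi_j^2\,dx\le CR_je^{-2R_j^2}\sup_{I_j}g^2\le C\int_{I_j}(g'^2+x^2g^2)\psi_0^2\,dx .$$
Moreover $F\le x^2+C$, and an integration by parts gives $\int x^2g^2\psi_0^2\,dx\le C\int(g'^2+g^2)\psi_0^2\,dx$. Summing over $j$, we obtain $\av{F^+}\le C(\EE_F(g)+1)$, which implies (L).

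On the other hand, a cut-off function supported in $I_j$ and equal to $1$ on its middle half gives
$$\lambda_F(I_j)\le\frac{CR_je^{-2R_j^2}}{\varepsilon_je^{-2K_j}}=CK_j=o(R_j^2).$$
Since $\nu(I_j)\le e^{-R_j^2}$ for large $j$, inequality \eqref{FK} fails.
\smallskip

(5) Take $R_j=5j$, $K_j=R_j^2/2$ and $\varepsilon_j=M/R_j$, with $M$ large in terms of $\kappa$. Then (DLSI) fails by Lemma \ref{wells}(1). For large $k$, the set $\{k\le F\le k+1\}$ lies in $\{x^2\ge k-C\}$. Outside the wells $F=x^2+\mathrm{const}$. So an interval contained in this set meets at most one well, and has length $O(k^{-1/2})$. This gives (B).
\end{proof}

Finally, the restriction $\theta<1$ cannot be removed from Theorem \ref{thmB}.

\begin{example}
On $\R$ let $\Gamma(f)=\sigma f'^2$. Here $\sigma$ is even, equal to $n^{-1/2}$ on $[n,n+1/n]$ for each integer $n\ge2$, and equal to $1$ on the rest of $\R^+$. Put
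$$\nu=\pi^{-1/2}e^{-x^2}dx,\qquad F(x)=\int_0^x\frac y{\sigma(y)}\,dy,\qquad\mu=e^{2F}\nu .$$
An integration by parts gives $AF=\Gamma(F)+\frac12-x^2$, so \eqref{drift} holds with $\theta=1$ and $w$ constant. We have
$$c|x|^{3/2}-C\le2F(x)-x^2\le C(1+|x|^{3/2}).$$
Hence $e^F\in\LL^r(\nu)$ for all $r<2$, and $\sigma\,d\mu/dx\ge c$. The last bound gives $\|f\|_\infty^2\le C(1+\EE(f))$ when $\int f^2d\mu=1$. Thus \eqref{EE} holds with $\Psi(s)=\log(1+s)+C$.

Let $I$ be one of the two intervals forming $\{k<F<k+1\}$. On $I$ we have $x^2\ge ck$, so $|I|\le\int_I\sigma^{-1}dx\le Ck^{-1/2}$. By the Cauchy--Schwarz inequality, $\int_If^2dx\le Ck^{-1}\int_I\sigma f'^2dx$ when $f$ vanishes at the endpoints of $I$. The logarithm of $d\mu/dx$ oscillates by at most $2$ on $I$, so (B) holds.

Now let $g$ equal $0$ on $]-\infty,n]$, equal $1$ on $[n+1/n,2n]$, equal $0$ on $[2n+1,\infty[$, and be affine in between. Then $\EE_F(g)\le Cn^{1/2}e^{-n^2}$ and $\int g^2d\nu\ge cn^{-1}e^{-n^2}$. So $\lambda_F(]n,\infty[)\le Cn^{3/2}$, whereas $\nu(]n,\infty[)\le e^{-n^2}$. By \eqref{FK}, (DLSI) fails.
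\end{example}

\end{document}
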